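\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\T{{\mathbb T}}
\newcommand\1{{\mathbf 1}}
\newcommand\BB{{\mathcal B}}
\newcommand\EE{{\mathcal E}}
\newcommand\GG{{\mathcal G}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\RR{{\mathcal R}}
\newcommand\XX{{\mathcal X}}
\newcommand\La{\Lambda}
\newcommand\G{\Gamma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\e{\epsilon}
\newcommand\dist{\operatorname{dist}}

\begin{document}
\title[Critical point of a random functional]
{The critical point of a random nonlocal functional with double-well
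potential for $s<d/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the translation covariant minimizers, or phases, of
$$[u]^2_{H^s(\La,\R^d)}+\int_\La W(u)\,dx-\int_\La h\,u\,dx,$$
where $W$ is a double well potential and $h$ is a random field of arbitrary
strength. For $s<d/4$ we prove an infrared bound: in every phase, the average of
$u$ over a cube of side $L$ has variance at most $CL^{-2(d-4s)/3}$, uniformly
across the phase transition. It follows that at the critical disorder there is
either one phase or a continuum of phases. After a generic small perturbation of
an i.i.d.\ Gaussian field there is only one, and the transition is continuous.
For $d=1$ the critical isotherm is not H\"older continuous of any order larger
than $1-4s$. In particular the mean field exponent $1/3$ fails for
$s\in(\frac16,\frac14)$, which is the whole range predicted to be non-classical.
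\end{abstract}
\maketitle

\section{Introduction}

On a mesoscopic scale, a material with two phases and long range forces is
described by a scalar order parameter $u$. Impurities that locally favour one of
the phases act on $u$ as a random field $h$. With $K(x)=|x|^{-d-2s}$,
$s\in(0,1)$, the energy in a region $\La$ is
\begin{equation}\label{G}
G(u,h,\La)=\iint_{\R^{2d}\setminus(\La^c)^2}K(x-y)|u(x)-u(y)|^2\,dx\,dy
+\int_\La\big(W(u)-hu\big)\,dx .
\end{equation}
This is a continuum version of the long range random field Ising model at zero
temperature. Dirr and Orlandi \cite{DO} asked how the random field changes the
number of macroscopic minimizers. With the method of Aizenman and Wehr \cite{AW}
they showed that only one is left if $d=1$, $s\ge\frac14$ or $d=2$,
$s>\frac12$. For other $d$ and $s$ two phases should survive weak disorder and
merge at strong disorder.

Our question is how they merge. Does the order parameter drop to zero by a jump,
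or is there a critical point? If there is one, how do correlations decay there,
and are the exponents those of mean field theory?

For Ising spins, the ordered phase at weak disorder was constructed in
\cite{Im,BK,DZ} for nearest neighbour interactions and in \cite{COP,ABM,DHM} for
long range interactions. These works do not reach the transition. What is known
about the transition itself comes mostly from renormalization group computations
and simulations, see \cite{Br,BTT,DH}. They predict a critical point, with mean
field exponents for $s<d/6$ and non-classical exponents for $d/6<s<d/4$. The
exponent inequalities of Schwartz and Soffer \cite{SS} and of Tasaki \cite{Ta}
presuppose that a critical point exists. For the pure Ising model, continuity of
the transition was derived in \cite{ADS} from the infrared bound of Fr\"ohlich,
Simon and Spencer \cite{FSS} and from random currents. A random field destroys
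both reflection positivity and the random current representation. The results
closest in spirit to ours concern long range Bernoulli percolation: continuity
was proved by Berger \cite{Be}, and power law bounds at criticality by Hutchcroft
\cite{Hu}.

We assume $s<d/4$. For $d\le2$ this covers all the cases outside the uniqueness
range of \cite{DO} except $d=2$, $s=\frac12$, and for $d\ge4$ it is no
restriction. We prove three results, none of them perturbative in the disorder.
\begin{itemize}
\item In every phase, and at every strength of the disorder, the averaged
correlations decay at least like $L^{-2(d-4s)/3}$ (Theorem \ref{IR}).
\item At the critical disorder the magnetizations of the phases leave no gap.
For a generic field the phase is unique there, and the order parameter tends to
zero continuously (Theorem \ref{cont}).
\item For $d=1$ the critical isotherm is singular, with exponent
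$\delta\ge1/(1-4s)$ in the sense of H\"older regularity (Theorem \ref{iso}). This
exceeds the mean field value $3$ exactly when $s>\frac16$.
\end{itemize}

The exponent in the first result has a simple origin. A fluctuation of size
$\Delta$ of the average of $u$ at scale $L$ should cost $\Delta^2L^{d-2s}$. It
changes $u$ on a fraction $\Delta$ of the volume, so it gains about
$(\Delta L^d)^{1/2}$ from the field. The two balance at
$\Delta=L^{-(d-4s)/3}$. The difficulty is that $W$ is not convex, so it is not
clear that the cost is positive once $u$ has relaxed on smaller scales.

The proof has two steps. First we remove from $K$ a part of range $L$ and replace
it by an auxiliary field $\psi$, as in the Hubbard--Stratonovich transformation.
What remains is still ferromagnetic. The mean of its minimal energy is therefore
submodular in $\psi$, and it is translation invariant. A rearrangement argument
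of the type of Lorentz \cite{Lo} shows that constant fields $\psi$ are optimal.
This replaces the Gaussian domination of \cite{FSS}. Second, we bound the gain
that comes from adapting $\psi$ to the disorder. Monotonicity and convexity
control the gradient of this gain by the gain itself, and Gaussian concentration
closes the estimate.

The infrared bound prevents a limit of phases from being a mixture, and this
gives the second result. The genericity argument follows the ideas of Ma\~n\'e
\cite{Ma} and of Bernard and Contreras \cite{BC} for Mather measures. The third
result is an induction on scales. It shows that an isotherm which is too regular
forces uniqueness for all nearby parameters. One step of it uses the
Cauchy--Schwarz argument behind the inequality of \cite{SS}.

\section{Notations and Results}

Throughout, $s\in(0,1)$ and $s<d/4$. We write $\La_L=[0,L)^d$, $Q=\La_1$ and
$Q_z=z+Q$ for $z\in\Z^d$, and $[x]=z$ if $x\in Q_z$. The average of $u$ over
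$\La$ is $\langle u\rangle_\La$. Maximum and minimum are denoted by $\vee$ and
$\wedge$, and $v_\pm=(\pm v)\vee0$. Constants may depend on $d$, $s$ and $W$.

\subsection{The disorder}
Let $\om=(\om_z)_{z\in\Z^d}$ be independent standard Gaussian variables, with law
$\Pr$ on the space $\Om$ of sequences of at most linear growth. Put
$(T_z\om)_y=\om_{y+z}$. A function $h(x,\om)$ is \emph{covariant} if
$h(x+z,\om)=h(x,T_z\om)$ for $z\in\Z^d$. It is then determined by its values for
$x\in Q$. With $\partial_z=\partial/\partial\om_z$ we set
$$l_z(h)=\sup_{Q\times\Om}|\partial_zh|,\qquad [h]=\sum_ze^{|z|}l_z(h),\qquad
\|h\|_\XX=\sup_Q|h(\cdot,0)|+[h].$$
Consider the continuous functions on $\overline Q\times\Om$ that depend on
finitely many $\om_z$, are $C^1$ in these, and have finite norm. The Banach space
$\XX$ of \emph{fields} is their completion, each element being extended from $Q$
to $\R^d$ by covariance. It is a dense subspace of $L^2(Q\times\Om)$. It contains
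the constants and the i.i.d.\ Gaussian field
$$g(x,\om)=\om_{[x]}.$$
It also contains bounded fields of the kind used in \cite{DO}, for instance the
i.i.d.\ field with uniform distribution.

\subsection{The double well potential}
We keep the assumption of \cite{DO}. The potential $W\in C^2(\R)$ is even,
nonnegative and vanishes only at $\pm1$, and $W(t)=(t-1)^2/(2C_0)$ for
$t>1-\delta_0$, with $C_0,\delta_0>0$. Hence
$$b(t):=t/C_0-W'(t)$$
is $C^1$ and equals $\pm1/C_0$ for $\pm t\ge1$. In particular it is bounded and
Lipschitz.

\subsection{The functional}
A function $u\in H^s_{loc}(\R^d)$ is a \emph{minimizer under compact
perturbations} if $G(u,h,\La)$ is finite and $G(u,h,\La)\le G(u+\zeta,h,\La)$ for
every cube $\La$ and every $\zeta\in H^s(\R^d)$ vanishing outside $\La$.

\begin{defin}
A \emph{stationary configuration} is a random $u\in H^s_{loc}(\R^d)$, possibly
using more randomness than $\om$, such that the law of $(u,\om)$ is invariant
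under integer translations, $\E\int_Qu^2<\infty$, and the energy density
\begin{equation}\label{eh}
e_h(u)=\E\int_Q\Big(\int_{\R^d}K(x-y)|u(x)-u(y)|^2dy+W(u(x))-h(x)u(x)\Big)dx
\end{equation}
is finite. Its \emph{magnetization} is $m(u)=\E\int_Qu$.
\end{defin}

\begin{defin}
A \emph{phase} of $h\in\XX$ is a stationary configuration that is a covariant
function of $\om$ and is almost surely a minimizer under compact perturbations.
\end{defin}

We show in Lemma \ref{struct} that phases exist and are totally ordered. Our main
results are the following.

\begin{thm}[Infrared bound]\label{IR}
For every $H$ there is $C$ such that every phase $u$ of every $h\in\XX$ with
$[h]\le H$ satisfies
\begin{equation}\label{IRb}
\E\big(\langle u\rangle_{\La_L}-m(u)\big)^2\le C\,L^{-\frac23(d-4s)}
\qquad\text{for all }L\in\N .
\end{equation}
\end{thm}

The phase diagram is that of the family
\begin{equation}\label{family}
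h=\theta g+\mu+f,\qquad\theta\ge0,\quad\mu\in\R,
\end{equation}
where $f\in\XX$ is a fixed small perturbation, possibly zero. Let
$m^\pm(\theta,\mu)$ be the supremum and the infimum of the magnetizations of its
phases. There is more than one phase exactly when $m^+>m^-$. The \emph{critical
disorder} is
$$\theta_c=\theta_c(f)=\sup\{\theta:\ m^+(\theta,\mu)>m^-(\theta,\mu)
\text{ for some }\mu\}.$$

\begin{thm}[Continuity of the transition]\label{cont}
There are $\theta_0\in(0,1]$ and $\theta_1<\infty$ such that the following holds
for $f\in\BB:=\{\|f\|_\XX<\theta_0\}$.
\begin{enumerate}
\item $2\theta_0\le\theta_c\le\theta_1$.
\item At $\theta=\theta_c$ every real number is the magnetization of exactly one
phase, for a suitable $\mu$. For each $\mu$ there is either one phase or a
continuum of phases.
\item For $f$ in a dense $G_\delta$ subset of $\BB$, the phase at
$\theta=\theta_c$ is unique for every $\mu$, its magnetization is continuous in
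$\mu$, and
$$\lim_{\theta\to\theta_c}\ \sup_\mu\big(m^+(\theta,\mu)-m^-(\theta,\mu)\big)=0.$$
\end{enumerate}
\end{thm}

\begin{thm}[Critical isotherm]\label{iso}
Let $d=1$, $s<\frac14$ and $f\in\BB$. There is $\mu_c\in\R$ such that for every
$a>1-4s$
$$\limsup_{\substack{\mu,\mu'\to\mu_c\\ \mu<\mu'}}
\frac{m^+(\theta_c,\mu')-m^-(\theta_c,\mu)}{(\mu'-\mu)^a}=\infty .$$
\end{thm}

\begin{rem}
For $d=1$ and generic $f$, the point $(\theta_c,\mu_c)$ is thus a critical point
in the usual sense. The phase is unique, its correlations obey \eqref{IRb}, and
the susceptibility is unbounded. For $s>\frac16$ the isotherm is more singular
than $|\mu-\mu_c|^{1/3}$.
\end{rem}

\begin{rem}
Only part (3) of Theorem \ref{cont} needs a generic $f$. For $f=0$ we do not
exclude a continuum of phases at $\theta_c$. This degeneracy does occur in the
zero temperature Curie--Weiss model with a uniformly distributed field. We also
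do not claim that $\mu_c=0$, which can fail in mean field theory even for
symmetric laws \cite{Ah}, that phases coexist for every $\theta<\theta_c$, or
that the exponents are sharp.
\end{rem}

\section{Finite volume Minimizers}

We work on the torus $\T_n=\R^d/n\Z^d$. In this section $(\cdot,\cdot)$ and
$\|\cdot\|$ refer to $L^2(\T_n)$. Let $K_n$ be the periodization of $K$, let
$\om^{per}$ be the periodic extension of $\om|_{\La_n}$, and put
$h_n=h(\cdot,\om^{per})$. The law of $h_n$ is invariant under integer
translations. The energy is
$$\EE_n(u)=\iint_{\T_n^2}K_n(x-y)|u(x)-u(y)|^2+\int_{\T_n}\big(W(u)-h_nu\big).$$
All extremal problems in $u$ below have solutions, by the compactness of the
embedding $H^s(\T_n)\subset L^2(\T_n)$. We choose them measurably in $\om$.

For functions $u,u'$ and $v=u-u'$, write $du=u(x)-u(y)$. A direct computation
gives
\begin{equation}\label{rearr}
|d(u\vee u')|^2+|d(u\wedge u')|^2=|du|^2+|du'|^2-2v_+(x)v_-(y)-2v_-(x)v_+(y).
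\end{equation}

\begin{lem}\label{mono}
Let $\EE(u)$ be the sum of $\iint k(x,y)|du|^2$, with $k\ge0$, and of a local
term. Then $N(\psi)=\max_u\{(\psi,u)-\EE(u)\}$ is convex and
$$N(\psi\vee\psi')+N(\psi\wedge\psi')\ge N(\psi)+N(\psi').$$
If $\psi<\psi'$ everywhere, any corresponding maximizers satisfy $u\le u'$.
\end{lem}

\begin{proof}
Convexity is clear. Test with $u\vee u'$ and $u\wedge u'$ and use \eqref{rearr}.
The local terms cancel. The quantity
$(\psi\vee\psi')(u\vee u')+(\psi\wedge\psi')(u\wedge u')-\psi u-\psi'u'$ is
nonnegative. If $\psi<\psi'$ it equals $(\psi'-\psi)v_+$, which must then vanish.
\end{proof}

Fix $L\in\N$ and let $n$ be a multiple of $4L$. Let $\Pi$ be the orthogonal
projection onto the functions that are constant on each of the $M=(n/L)^d$ cubes
$Lz+\La_L$. Put
$$\QQ(u)=\sum_{z\in(\Z/n\Z)^d}\langle u\rangle_{z+\La_{2L}}^2,\qquad
J=d^{-\frac d2-s}(2L)^{-2s}\le1 .$$
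We have
$\|u\|^2-\QQ(u)=\frac12(2L)^{-2d}\sum_z\iint_{(z+\La_{2L})^2}|du|^2$. The kernel
of this form is at most $\frac12(2L)^{-d}$ and has range $2L\sqrt d$. By the
choice of $J$,
$$\EE_n(u)+J\QQ(u)=\iint K'(x,y)|du|^2+\int\big(W(u)+Ju^2-h_nu\big),
\qquad K'\ge\tfrac12K_n,$$
with $K'$ invariant under integer translations. So Lemma \ref{mono} applies to
$$N(\psi)=\max_u\{(\psi,u)-\EE_n(u)-J\QQ(u)\}.$$
Let $P=-\min\EE_n$. For a constant $t$ we have
$(t,u)=t\sum_z\langle u\rangle_{z+\La_{2L}}\le J\QQ(u)+n^dt^2/4J$. Therefore
$$D(t):=\E P+\frac{n^dt^2}{4J}-\E N(t)\ge0 .$$
The next lemma extends this inequality to fields that vary on the scale $L$.

\begin{lem}[Gaussian domination]\label{dom}
For every deterministic $\psi=\Pi\psi$,
$$\E N(\psi)\le\E P+\frac{\|\psi\|^2}{4J}-n^{-d}\int_{\T_n}D(\psi(x))\,dx .$$
\end{lem}

\begin{proof}
Let $t_1,\dots,t_M$ be the values of $\psi$ on the $M$ cubes, and let
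$\psi_1,\dots,\psi_M$ be the translates of $\psi$ by $L\Z^d$. Then
$\E N(\psi_i)=\E N(\psi)$. At every $x$, the list $(\psi_i(x))_i$ is a
permutation of $(t_i)_i$. Replacing a pair $\psi_i,\psi_j$ by
$\psi_i\wedge\psi_j,\psi_i\vee\psi_j$ does not decrease $\sum_i\E N(\psi_i)$. A
fixed finite sequence of such replacements sorts the list at every $x$, and so
turns the $\psi_i$ into the constants $t_i$. Hence
$M\,\E N(\psi)\le\sum_i\E N(t_i)$, which is the claim.
\end{proof}

We now allow $\psi$ to depend on the disorder.

\begin{prop}\label{main}
For every $H$ there is $C_1$ with the following property. Let $[h]\le H$,
$m\in\R$ and $\kappa\in(0,\frac14]$. Define $\tau$ by
$\tau^3=C_1\kappa^{-2}JL^{-d}$, and assume $\tau J\le1$. Then every random
$U\in H^s(\T_n)$ with $\E\|U\|_{H^s}^2<\infty$ satisfies
$$J\,\E\big[\|\Pi U\|^2-\QQ(U)\big]\le\E\big[\EE_n(U)-\min\EE_n\big]
+24\kappa J\,\E\|\Pi U-m\|^2+\frac{2\tau^2n^d}J .$$
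\end{prop}

\begin{proof}
Put $t_0=2Jm$ and $D_0=D(t_0)$. Let $\GG$ be the set of functions
$\phi=\Pi\phi$ with values in $\tau\Z$. Define
$$X(\phi)=N(t_0+\phi)-N(t_0)-m\int\phi,\qquad
Z=\sup_{\phi\in\GG}\Big\{X(\phi)-\E X(\phi)-\frac{2\kappa}J\|\phi\|^2\Big\}\ge0.$$

\emph{Step 1: the mean.} By Lemma \ref{dom},
$\E X(\phi)\le D_0+\|\phi\|^2/4J-n^{-d}\int D(t_0+\phi)$. The function
$D(t)-n^dt^2/4J$ is concave and $D(2t-t_0)\ge0$. Hence
$D(t)\ge\frac12D_0-n^d(t-t_0)^2/4J$. Since $D\ge4\kappa D$, we obtain
$$\E X(\phi)\le(1-2\kappa)D_0+(1+4\kappa)\frac{\|\phi\|^2}{4J},$$
and therefore
\begin{equation}\label{Xup}
X(\phi)\le Z+(1-2\kappa)D_0+\Big(\frac14+3\kappa\Big)\frac{\|\phi\|^2}J
\qquad\text{for all }\phi\in\GG .
\end{equation}

\emph{Step 2: the gradient.} Let $u_\psi$ be a maximizer for $N(\psi)$ and put
$v=u_{t_0+\phi}-u_{t_0}$. The function $X(\phi)$ is locally Lipschitz in $\om$,
and $\partial_zX(\phi)=(\partial_zh_n,v)$ almost everywhere. Young's convolution
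inequality gives $|\nabla_\om X(\phi)|\le H\|v\|$. Subtracting the two
Euler--Lagrange equations and testing with $v$, we get
$\|v\|^2/C_0\le(\phi,v)+2\|b\|_\infty\int|v|$. Thus
\begin{equation}\label{v2}
\|v\|^2\le C\Big(\|\phi\|^2+\int|v|\Big),\qquad\text{and also}\qquad
\|v\|^2\le C(\|\phi\|^2+n^d).
\end{equation}
Let $\phi_1=|\phi|+\tau$ and $\phi_2=|\phi|+2\tau$. By Lemma \ref{mono}, both
$u_{t_0+\phi}$ and $u_{t_0}$ lie between $u_{t_0-\phi_1}$ and $u_{t_0+\phi_1}$.
Testing with these two functions gives
$$N(t_0\pm\phi_2)\ge N(t_0\pm\phi_1)\pm\tau\int u_{t_0\pm\phi_1}.$$
We add the two inequalities and use $N(t_0+\phi_1)+N(t_0-\phi_1)\ge2N(t_0)$. The
result is
$$\tau\int|v|\le X(\phi_2)+X(-\phi_2).$$
As $\pm\phi_2\in\GG$, we can apply \eqref{Xup}. By \eqref{v2} and $\tau J\le1$
there is $C_1$, depending only on $H$ and $W$, such that
\begin{equation}\label{grad}
\frac{\pi^2}8|\nabla_\om X(\phi)|^2\le C_1\min\Big\{\frac1\tau\Big(Z+D_0+
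\frac{\|\phi\|^2+\tau^2n^d}J\Big),\ \|\phi\|^2+n^d\Big\}.
\end{equation}

\emph{Step 3: concentration.} Put $\lambda=\kappa\tau/C_1$. The definition of
$\tau$ says that $\kappa\lambda\tau^2L^d=J$. Hence
$$\sum_{\phi\in\GG}e^{-\kappa\lambda\|\phi\|^2/J}
=\Big(\sum_{k\in\Z}e^{-k^2}\Big)^M\le e^M=e^{\kappa\lambda\tau^2n^d/J}.$$
By a union bound and the Maurey--Pisier inequality \eqref{MP},
$$\E e^{\lambda Z}\le\sum_{\phi\in\GG}e^{-2\kappa\lambda\|\phi\|^2/J}\,
\E\exp\Big(\frac{\pi^2}8\lambda^2|\nabla_\om X(\phi)|^2\Big).$$
The second bound in \eqref{grad} shows that this is finite, because
$C_1\lambda^2=\kappa\lambda\tau\le\kappa\lambda/J$. The first bound and Jensen's
inequality give
$$\E e^{\lambda Z}\le\big(\E e^{\lambda Z}\big)^\kappa
\exp\big(\kappa\lambda(D_0+2\tau^2n^d/J)\big).$$
Taking logarithms, we conclude that
\begin{equation}\label{EZ}
\E Z\le2\kappa\big(D_0+2\tau^2n^d/J\big).
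\end{equation}

\emph{Step 4: the adapted field.} Choose a random $\phi\in\GG$ with
$|\phi-2J(\Pi U-m)|\le\tau/2$, and put $\psi=t_0+\phi$. Testing $N(\psi)$ with
$U$ and completing the square, we find
$$N(\psi)-\frac{\|\psi\|^2}{4J}\ge-\EE_n(U)+J\big(\|\Pi U\|^2-\QQ(U)\big)
-\frac{\tau^2n^d}{16J}.$$
The left hand side equals $X(\phi)-\|\phi\|^2/4J+N(t_0)-n^dt_0^2/4J$. By
\eqref{Xup} its mean is at most
$$\E P+\E Z-2\kappa D_0+\frac{3\kappa}J\E\|\phi\|^2 .$$
Now use \eqref{EZ}, so that $D_0$ cancels, and
$\|\phi\|^2\le8J^2\|\Pi U-m\|^2+\tau^2n^d/2$.
\end{proof}

The last finite volume estimate concerns strong disorder. It uses the operator
$A$ and the kernel $\G$ of the Appendix, periodized to $\T_n$.

\begin{lem}\label{strong}
There is $\theta_1$ such that for $\theta\ge\theta_1$, $\|f\|_\XX\le1$ and $h$ as
in \eqref{family}, the convex function $\mu\mapsto n^{-d}\E P$ has a
$4C_0$-Lipschitz derivative, for every $n$.
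\end{lem}

\begin{proof}
Let $l_z$ be the periodization of $l_z(f)$, so that $\sum l_z\le1$, and let
$C_b=2\|b\|_\infty+\|b'\|_\infty$. Let $\mathcal V$ be the convex class of
measurable functions $\varphi(x,t,\om)$ that are $C^1$ in $(t,\om)$, have
$\varphi(\cdot,0,0)$ bounded, and satisfy
$$|\varphi(x,t,\om)-\varphi(x,t',\om)|\le C_b(1\wedge|t-t'|),\qquad
|\partial_z\varphi(x,t,\om)|\le l_{z-[x]} .$$
It contains $b(t)+f_n+\mu$. For $\varphi\in\mathcal V$ and $\nu\in\R$ put
$$P_\varphi(\nu,\om)=\max_u\Big\{\int_{\T_n}\int_0^{u(x)}\varphi(x,t,\om)\,dt\,dx
+(\theta g_n+\nu,u)-\tfrac12(u,Au)\Big\}.$$
Fix $\nu>0$. Let $F_\varphi=P_\varphi(\nu,\cdot)-P_\varphi(0,\cdot)$, and let
$w_\varphi$ be the difference of corresponding maximizers. By Lemma \ref{mono}
and the Euler--Lagrange equation, $0\le w_\varphi\le C_0(\nu+C_b)$. Let $w_*$ be
the supremum of $\E\int_{Q_z}w_\varphi$ over $\varphi$, $z$ and all measurable
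choices of maximizers. It suffices to show that $w_*\le4C_0\nu$.

Fix $z$. Let $e_z$ be the unit vector in the direction of $\om_z$, let
$\G_z=A^{-1}\1_{Q_z}$, and put
$\varphi^a(x,t,\om)=\varphi(x,t+a\theta\G_z(x),\om+ae_z)$. Then
$\varphi^a\in\mathcal V$. The substitution $u\to u+a\theta\G_z$ shows that
$$F_\varphi(\om+ae_z)=F_{\varphi^a}(\om)+aC_0\theta\nu,$$
and that $w_\varphi(\om+ae_z)$ is an admissible choice of $w_{\varphi^a}(\om)$.
We have $|\varphi^1-\varphi^{-1}|\le C_b(1\wedge2\theta\G_z)+2l_{z-[x]}$.
Differentiating $F$ along the segment from $\varphi^{-1}$ to $\varphi^1$ in
$\mathcal V$, we obtain
$$\E\big[F_\varphi(\om+e_z)-F_\varphi(\om-e_z)\big]
\le2C_0\theta\nu+\big(C_b\,c(\theta)+2\big)w_*,$$
where $c(\theta)=\sum_{y\in\Z^d}1\wedge\big(2\theta\int_{y+[-1,1]^d}\G\big)$. By
dominated convergence, $c(\theta)=o(\theta)$.

On the other hand,
$\partial_zF_\varphi\ge\theta\int_{Q_z}w_\varphi-\int l_{z-[x]}w_\varphi$ almost
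everywhere. The law of $\om+ae_z$ has density $e^{a\om_z-a^2/2}$, whose integral
over $a\in[-1,1]$ is at least $1$. So the same expectation is at least
$\theta\,\E\int_{Q_z}w_\varphi-2w_*$. Taking the supremum gives
$\theta w_*\le2C_0\theta\nu+(C_b\,c(\theta)+4)w_*$, and the claim follows for
large $\theta$.
\end{proof}

\section{Infinite volume covariant states}

Let $e_*(h)$ be the infimum of $e_h$ over the stationary configurations. We call
$u$ \emph{minimizing} if $e_h(u)=e_*(h)$. Two stationary configurations can
always be made jointly stationary, by taking them independent given $\om$.

\begin{lem}\label{vp}
Minimizing configurations exist, and $n^{-d}\,\E\min\EE_n\to e_*(h)$. A
stationary configuration is minimizing if and only if it is almost surely a
minimizer under compact perturbations.
\end{lem}

\begin{proof}
Lemma \ref{cut} gives $\limsup n^{-d}\E\min\EE_n\le e_*(h)$. Conversely,
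translate $\om$ and a periodic minimizer of $\EE_n$ by a uniform random element
of $\La_n\cap\Z^d$. For this pair the expression \eqref{eh} equals
$n^{-d}\E\min\EE_n+o(1)$, by \eqref{hn}. Lemma \ref{comp} provides a limit along a
subsequence. The limit is stationary, and its energy density is at most
$\liminf n^{-d}\E\min\EE_n$. This proves the first sentence.

If $u$ is a minimizer under compact perturbations, Lemma \ref{cut} gives
$e_h(u)\le e_h(u')$ for every stationary $u'$. Suppose now that $u$ is
minimizing. Fix $\zeta\in C_c^\infty(\R^d)$, and let $\Delta_z$ be the change of
energy caused by adding $\zeta(\cdot-z)$ to $u$. At each $z$ with $\Delta_z<0$,
add this function with probability $\e$, independently. The energy density
changes by $-\e\,\E(\Delta_0)_-+O(\e^2)$, because $W''$ is bounded and the
interactions between the translates of $\zeta$ are summable. Hence
$\Delta_0\ge0$ almost surely. A countable dense family of functions $\zeta$
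completes the proof.
\end{proof}

\begin{lem}\label{struct}
Let $h\in\XX$.
\begin{enumerate}
\item A minimizing configuration is continuous and satisfies
\begin{equation}\label{EL}
u=\G*(h+b(u)),\qquad\text{so that}\qquad|u-\G*h|\le C_0\|b\|_\infty .
\end{equation}
\item Two distinct phases of $h$ are strictly ordered everywhere, almost surely.
If $u$ is a phase of $h$ and $u'$ a phase of $h+\mu$ with $\mu>0$, then
$u\le u'$.
\item A minimizing configuration whose spatial mean
$\lim_L\langle u\rangle_{\La_L}$ is deterministic is a phase. Phases exist.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Euler--Lagrange equation is $Au=h+b(u)$. It is solved in the Appendix.

(2) Let $u,u'$ be jointly stationary and minimizing, and let $v=u-u'$. By
\eqref{rearr},
$$e_h(u\vee u')+e_h(u\wedge u')=2e_*(h)-4\,\E\int_Q\int_{\R^d}K(x-y)v_+(x)v_-(y).$$
So almost surely $v\ge0$ everywhere or $v\le0$ everywhere. For phases the sign is
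deterministic, by ergodicity. If $v\ge0$, then $(A+c)v\ge v$ with
$c=1+\|b'\|_\infty$. The fundamental solution of $A+c$ is positive, so $v>0$ or
$v\equiv0$. For the fields $h$ and $h+\mu$ we have instead
$e_h(u\wedge u')+e_{h+\mu}(u\vee u')\le e_h(u)+e_{h+\mu}(u')-\mu\,\E\int_Qv_+$,
which forces $v_+=0$.

(3) Take two copies of $u$ that are independent given $\om$. They are ordered, as
shown in (2), and have the same spatial mean. By the ergodic theorem they are
equal. Thus $u$ is a function of $\om$. For existence, decompose the law of a
minimizing pair $(u,\om)$ into ergodic components. Almost every component has
marginal $\Pr$, since $\Pr$ is ergodic, and is minimizing.
\end{proof}

By \eqref{EL}, a phase of the field \eqref{family} has
$m(u)=C_0\big(\mu+\E\int_Qf+\E\int_Qb(u)\big)$, and
\begin{equation}\label{largemu}
m(u)-C_0\Big(\mu+\E\int_Qf\Big)\ \text{ is bounded and tends to }\pm1
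\text{ as }\mu\to\pm\infty,
\end{equation}
uniformly for bounded $\theta$ and $f$.

\medskip\noindent\textbf{Proof of Theorem \ref{IR}.}
Let $V(L)$ be the left hand side of \eqref{IRb}, and put
$\alpha=\frac23(d-4s)$. By \eqref{EL}, $V\le C$, and by ergodicity
$V(L)\to0$. Apply Proposition \ref{main} with $m=m(u)$ to the periodic function
$U_n$ of Lemma \ref{cut}. By Lemmas \ref{vp} and \ref{cut},
$\E[\EE_n(U_n)-\min\EE_n]=o(n^d)$. Up to errors $o(n^d)$, the means of
$\|\Pi U_n\|^2$, $\QQ(U_n)$ and $\|\Pi U_n-m\|^2$ are $n^d(m^2+V(L))$,
$n^d(m^2+V(2L))$ and $n^dV(L)$. Since $\tau^2/J^2=C\kappa^{-4/3}L^{-\alpha}$, we
obtain
\begin{equation}\label{rec}
(1-24\kappa)V(L)\le V(2L)+C\kappa^{-4/3}L^{-\alpha}.
\end{equation}
If the condition $\tau J\le1$ fails, then $\tau^2/J^2\ge1$ and \eqref{rec} holds
because $V\le C$.

We use \eqref{rec} at the scales $2^kL$, $k\ge0$, with
$\kappa_k=10^{-2}(k+1)^{-2}$. The product of the factors $1-24\kappa_k$ is
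positive, and $V(2^kL)\to0$. Hence
$V(L)\le C\sum_k(k+1)^{8/3}(2^kL)^{-\alpha}\le CL^{-\alpha}$. \qed

\medskip
The main consequence is that limits of phases are phases.

\begin{lem}\label{closed}
Let $h_j\to h$ in $\XX$, and let $u_j$ be a phase of $h_j$ with $m(u_j)\to m$.
Then $h$ has a phase $u$ with $m(u)=m$, and $u_j\to u$ in $L^2(Q\times\Om)$.
\end{lem}

\begin{proof}
Since $e_{h_j}(u_j)\le W(0)$, Lemma \ref{comp} applies. Any subsequential limit
$u$ is stationary. It is minimizing, because
$e_h(u)\le\liminf e_*(h_j)\le e_*(h)$. By Theorem \ref{IR} and Fatou's lemma,
$\E(\langle u\rangle_{\La_L}-m)^2\le CL^{-\alpha}$. So the spatial mean of $u$ is
$m$. By Lemma \ref{struct}, $u$ is the unique phase of $h$ with this
magnetization. Lemma \ref{comp} with $F(\om)=u(\cdot,\om)$ shows that $u_j\to u$
in probability in $L^2(Q)$. By \eqref{EL} the convergence holds in
$L^2(Q\times\Om)$.
\end{proof}

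\begin{lem}\label{indep}
Let $h$ be as in \eqref{family} with $\theta>[f]$. Then any phases
$u_0<\dots<u_k$ of $h$ are affinely independent in $L^2(Q\times\Om)$.
\end{lem}

\begin{proof}
Suppose that $\sum c_iu_i=0$ and $\sum c_i=0$. Discarding terms, we may assume
that $c_0\ne0$. Applying $A$ gives $\sum c_i\,(b(u_i)-1/C_0)=0$ everywhere.

Let $t_*$ be the smallest number such that $b=1/C_0$ on $[t_*,\infty)$. Adding
$t>0$ to all $\om_z$ in a large cube $\La$ around the origin increases
$(\G*h)(0)$ by at least $t(\theta\int_\La\G-C_0[f])>0$, and it preserves null
sets. So $(\G*h)(0)$ is essentially unbounded above and below. By \eqref{EL} and
ergodicity, $u_0$ almost surely takes values on both sides of $t_*$. Follow a
segment from a point where $u_0<t_*$ to the first point where $u_0=t_*$. Near
that point $u_i>t_*$ for all $i\ge1$, while $u_0$ takes a value with
$b(u_0)\ne1/C_0$. This gives $c_0=0$, a contradiction.
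\end{proof}

\noindent\textbf{Proof of Theorem \ref{cont}.}
Say that $m$ is \emph{realized} at $(\theta,f)$ if it is the magnetization of a
phase of \eqref{family} for some $\mu$. Lemma \ref{closed} and \eqref{largemu}
have two consequences. First, the set of $(\theta,f)$ at which a given $m$ is
realized is closed. Second, if the phase is unique for every $\mu$, then its
magnetization is continuous in $\mu$ and every $m$ is realized.

(1) For $\theta=0$ and $f=0$ the phases are the constants that minimize
$W(t)-\mu t$. So $m=0$ is not realized. Hence there is $\theta_0\in(0,1]$ such
that $m=0$ is not realized for $\theta\le2\theta_0$ and $f\in\BB$. For each such
$\theta$, uniqueness fails at some $\mu$.

For $\theta\ge\theta_1$ the function $\mu\mapsto-e_*(h)$ is differentiable, by
Lemmas \ref{strong} and \ref{vp}. The magnetization of any phase is a subgradient
of it. So the phase is unique.

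(2) Every $m$ is realized for $\theta>\theta_c$, and therefore at $\theta_c$. The
phases belonging to all the values of $\mu$ are totally ordered, so $m$
determines the phase. By the monotonicity in $\mu$, a number strictly between
$m^-(\theta_c,\mu)$ and $m^+(\theta_c,\mu)$ can only be realized with this $\mu$.

(3) Let $I$ be a nondegenerate interval with rational endpoints. Let $\Sigma_I$
be the set of $h\in\XX$ that have a phase $u^h_m$ of magnetization $m$ for every
$m\in I$. By Lemma \ref{closed}, $\Sigma_I$ is closed and $u_m^h$ is continuous
in $h\in\Sigma_I$. For $k\in\N$ the set
$$F_{I,k}=\{f\in\BB:\ \theta g+\mu+f\in\Sigma_I\text{ for some }
\theta\in[2\theta_0,\theta_1],\ |\mu|\le k\}$$
is closed in $\BB$. We show that it has empty interior.

Write $(\cdot,\cdot)$ for the scalar product of $L^2(Q\times\Om)$. Fix
$m_0<\dots<m_3$ in $I$, and let $h=\theta g+\mu+f\in\Sigma_I$ with $f\in\BB$ and
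$\theta\ge2\theta_0$. By Lemma \ref{indep} the functions
$w_i=u^h_{m_i}-u^h_{m_0}$, $i=1,2,3$, are linearly independent. Since $\XX$ is
dense, there are $f_i\in\XX$ with $(f_i,w_j)=\delta_{ij}$. Then
$\pi=\sum_i(\cdot,w_i)f_i$ is a projection of rank three in $\XX$. For
$h',h''\in\Sigma_I$ and $m\in I$, minimality gives
$$(h''-h',u^{h'}_m)\le e_*(h')-e_*(h'')\le(h''-h',u^{h''}_m).$$
The middle term does not depend on $m$. Hence
$(h''-h',w_i)=o(\|h''-h'\|_\XX)$ as $h',h''\to h$. So $h$ has an open
neighbourhood $O_h$ such that $\|\pi(h''-h')\|_\XX\le\frac12\|h''-h'\|_\XX$ for
$h',h''\in\Sigma_I\cap O_h$. On this set $1-\pi$ has a Lipschitz inverse.

Now fix $f\in F_{I,k}$. The fields $\theta g+\mu+f\in\Sigma_I$, with
$(\theta,\mu)$ in the given rectangle, form a compact set. Cover it by finitely
many sets $O_h$, with union $O$. Let $E\subset\XX$ be a finite dimensional space
containing $1$, $g$, $f$ and all the corresponding $f_i$. Then
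$\Sigma_I\cap O\cap E$ is a finite union of Lipschitz images of subsets of
$\R^{\dim E-3}$. Since $\Sigma_I$ is closed, every $f'\in F_{I,k}\cap E$ close to
$f$ belongs to $(\Sigma_I\cap O\cap E)+\operatorname{span}(1,g)$. This is a
Lebesgue null set in $E$. So $f$ is not an interior point of $F_{I,k}$.

By Baire's theorem the complement of $\bigcup_{I,k}F_{I,k}$ is a dense $G_\delta$
subset of $\BB$. For $f$ in this set, the magnetizations at a point
$(\theta_c,\mu)$ cannot fill an interval. By (2) the phase is unique for every
$\mu$. The last assertion follows from Lemma \ref{closed} for bounded $\mu$, and
from \eqref{largemu} for large $|\mu|$. \qed

\section{The critical isotherm in $d=1$}

In this section $d=1$, $\sigma=2s<\frac12$, $f\in\BB$ and
$\theta\in[2\theta_0,\theta_1]$. Constants do not depend on $f$, $\theta$ or
$\mu$, and $\|\cdot\|_p$ is the norm of $L^p(\Pr)$. By \eqref{EL}, all moments of
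$u(x)-m(u)$ are bounded, uniformly in $x$ and over all phases. Fix
$$\tfrac12-\sigma<\beta<\tfrac12,\qquad\tfrac12<\gamma<\sigma+\beta .$$
Then fix $p\ge2$ with $\sigma+\beta+1/p<1$ and $p(\sigma+\beta-\gamma)>4$.
Finally fix $\e>0$, small in terms of these exponents.

For $\mu_0\in\R$ and $R\ge1$ define the nonincreasing function
$$\rho(R)=\sup\big\{m^+(\theta,\mu')-m^-(\theta,\mu):\
0\le\mu'-\mu\le R^{-\gamma},\ \ |\mu-\mu_0|\vee|\mu'-\mu_0|\le R^{-\e}\big\}.$$

\begin{prop}[Finite size criterion]\label{fsc}
For every $R_0$ there is $R_1$, independent of $f$, $\theta$ and $\mu_0$, such
that if
\begin{equation}\label{HR}
\rho(R)\le R^{-2\beta\gamma}
\end{equation}
holds for $R\in[R_0,R_1]$, then it holds for all $R\ge R_0$. In particular the
phase at $(\theta,\mu_0)$ is then unique.
\end{prop}

\begin{proof}
Together with \eqref{HR} we prove, for a suitable $B\ge1$ and all intervals $I$,
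\begin{equation}\label{FI}
\Big\|\int_I(u-m(u))\Big\|_p\le B|I|^{1-\beta}\quad\text{for all phases with }
|\mu-\mu_0|\le|I|^{-\e}.
\end{equation}
We use the seminorm $Y_R$ and the remainder $\RR$ of Lemma \ref{compar}. Since
$\gamma(1-2\beta)<\sigma$, we have by \eqref{Y1}
\begin{equation}\label{const}
Y_R(1)\,t^{2\beta}=o(t)\qquad\text{as }R\to\infty,\text{ uniformly in }
t\ge R^{-\gamma}.
\end{equation}

\emph{Step 1: fluctuations.} We claim that there is $S_0$, independent of $B$,
with the following property. Let $S\ge S_0$. If \eqref{FI} holds for lengths up
to $S/2$ and \eqref{HR} holds on $[R_0,S/2]$, then \eqref{FI} holds for $|I|=S$.

Let $u$ be a phase with $|\mu-\mu_0|\le S^{-\e}$, and put $m=m(u)$. Split $I$
into $k=\lceil S^\e\rceil$ intervals $I_i$ of length $R=S/k$, with midpoints
$x_i$. Let $\mathcal T$ be the set of numbers $2^jR^{-\gamma}\le S^{-\e}$,
$j\ge0$. For $t\in\mathcal T$ choose a phase $u^t$ at $\mu+t$, with magnetization
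$m^t$. For large $S$ we have $2S^{-\e}\le R^{-\e}$ and
$R_0\le t^{-1/\gamma}\le R$. So \eqref{FI} applies to $u$ and $u^t$ for lengths
up to $R$, and $0\le m^t-m\le t^{2\beta}$.

Let $\om^i$ agree with $\om$ at the sites within distance $3R$ of $x_i$, and let
it consist of new independent Gaussian variables elsewhere. Put
$u^t_i=u^t(\cdot,\om^i)$. For $i$ in a residue class modulo $7$ these functions
are independent. With $Y_{R,i}$ denoting $Y_R$ centred at $x_i$, define
$$\tau=2C_2\max_{i,\ t\in\mathcal T}
\big(Y_{R,i}(u-m)+Y_{R,i}(u^t_i-m^t)\big).$$
By Lemma \ref{maxi},
$\|\tau\|_p\le CBkR^{-\sigma-\beta}\log^3R\le BR^{-\gamma}$.

Suppose that $\tau\le S^{-\e}/2$. Then some $t\in\mathcal T$ satisfies
$\tau\le t\le2\tau+R^{-\gamma}$. By \eqref{const}, Lemma \ref{compar} applies to
$u$ and $u_i^t$ around each $x_i$. Therefore
\begin{equation}\label{split}
\frac1S\int_I(u-m)\le(2\tau+R^{-\gamma})^{2\beta}
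+\frac1S\sum_{t\in\mathcal T}\Big(\Big|\sum_i\int_{I_i}(u^t_i-m^t)\Big|
+\sum_i\RR_{i,t}\Big).
\end{equation}
For $|x-x_i|\le2R$ we have $\|h(x,\om)-h(x,\om^i)\|_{2p}\le Ce^{-R}$. So
$\|\RR_{i,t}\|_p\le R^{-2}$, by Remark \ref{remR}. Each integral over $I_i$ has
mean $O(1)$, since $\E u^t-m^t$ is bounded and periodic with mean zero. By the
Marcinkiewicz--Zygmund inequality \eqref{MZ}, the $L^p$ norm of the right hand
side of \eqref{split} is at most
$$CBR^{-2\beta\gamma}+C\log S\,\big(Bk^{\beta-1/2}S^{-\beta}+R^{-1}\big).$$

If $\tau>S^{-\e}/2$, we use \eqref{EL} in the form
$|\langle u\rangle_I-m|\le C+|\langle\G*(h-\E h)\rangle_I|$. The last average is
$CS^{-1/2}$-Lipschitz in $\om$. By Markov's inequality and \eqref{MP}, this event
contributes at most $CBS^\e R^{-\gamma}+CS^{-1/2}$ to the $L^p$ norm.

Since $\beta<\frac12<\gamma$ and $\e$ is small, all these terms are
$B\cdot o(S^{-\beta})$. This bounds the positive part of
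$\langle u\rangle_I-m$. The negative part is bounded in the same way, with phases
at $\mu-t$. The claim follows. We now fix $B$ so large that \eqref{FI} holds for
$|I|\le S_0$.

\emph{Step 2: response.} We claim that there is $R_1\ge2R_0$ with the following
property. Let $R\ge R_1$. If \eqref{FI} holds for lengths up to $R$ and
\eqref{HR} holds at $R/2$, then \eqref{HR} holds at $R$.

Put $t=R^{-\gamma}$. Let $u,u'$ be phases at values $\mu\le\mu'$ as in the
definition of $\rho(R)$, with magnetizations $m\le m'$. We know that
$m'-m\le\rho(R/2)\le2t^{2\beta}$. Let $\tilde\om$ be obtained by adding
$4t/\theta$ to $\om_z$ for $|z|\le3R$. Its law has a density $\mathcal D$ with
respect to $\Pr$, and $\E(\mathcal D-1)^2\le Ct^2R\le1$. Since
$[f]\le\theta/2$, the field of $u(\cdot,\tilde\om)$ exceeds that of
$u'(\cdot,\om)$ by at least $t$ on $[-2R,2R]$.

Let $v=u'(\cdot,\om)-u(\cdot,\tilde\om)$. By Lemma \ref{maxi}, \eqref{const} and
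the inequalities of Markov and Cauchy--Schwarz,
$$\Pr\big(C_2Y_R(v)>t\big)\le C\big(BR^{\gamma-\sigma-\beta}\log^2R\big)^{p/2}
\le R^{-2}$$
for large $R$. Outside this event Lemma \ref{compar} applies. With
$I=[0,\lfloor R\rfloor]$ and Remark \ref{remR}, we get
$\E\langle v_+\rangle_I\le C/R$. Hence
$$m'-m\le\frac CR+\E\big[(\mathcal D-1)\langle u-m\rangle_I\big]
\le\frac CR+CBR^{\frac12-\beta-\gamma}.$$
We have $\frac12-\beta-\gamma=-2\beta\gamma-(1-2\beta)(\gamma-\frac12)$ and
$2\beta\gamma<1$. So the right hand side is at most $R^{-2\beta\gamma}$ for large
$R$.

\emph{Step 3.} Suppose that \eqref{FI} and \eqref{HR} hold up to a scale
$S\ge S_0$. Step 1 extends \eqref{FI} to $2S$. Then the hypothesis, for
$R\le R_1$, or Step 2, for $R\ge R_1$, extends \eqref{HR} to $2S$. Taking
$R_1\ge S_0$, we can start the induction at $S=S_0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{iso}.}
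Choose $R_0$ such that $C_0R^{-\gamma}\le\frac12R^{-2\beta\gamma}$ for
$R\ge R_0$. By \eqref{largemu}, the bound \eqref{HR} holds on $[R_0,R_1]$ when
$|\mu_0|$ is large. So the points $(\theta,\mu)$ with
$\theta\in[2\theta_0,\theta_1]$ and more than one phase form a bounded set. This
set contains a point with $\theta=2\theta_0$. By the definition of $\theta_c$, it
contains a sequence $(\theta_j,\mu_j)$ converging to a point $(\theta_c,\mu_c)$.

Suppose that the upper limit in the theorem is finite for some $a>1-2\sigma$.
Choose $\beta$ as above with $2\beta<a$. Then there is a new $R_0$ such that
\eqref{HR} holds at $(\theta_c,\mu_c)$ with strict inequality for all
$R\ge R_0$. By Lemma \ref{closed}, $m^+$ is upper and $m^-$ is lower
semicontinuous. By compactness, \eqref{HR} holds on $[R_0,R_1]$ at
$(\theta_j,\mu_j)$ for large $j$. Proposition \ref{fsc} shows that the phase at
$(\theta_j,\mu_j)$ is unique, a contradiction. \qed

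\section{Technical Lemmas}

The first two lemmas hold in every dimension. The definition of $[h]$ gives
\begin{equation}\label{hn}
\E|h_n(x)-h(x)|^2\le C[h]^2e^{-2\dist(x,\La_n^c)},\qquad x\in\La_n .
\end{equation}

\begin{lem}\label{cut}
Let $u,u'$ be jointly stationary configurations, and let
$\chi_n=1\wedge\dist(\cdot,\La_n^c)$. Let $U_n$ be the periodic extension of
$\chi_nu|_{\La_n}$. Then
$$n^{-d}\,\E G(u+\chi_n(u'-u),h,\La_n)\to e_h(u'),\qquad
n^{-d}\,\E\,\EE_n(U_n)\to e_h(u).$$
\end{lem}

\begin{proof}
For any $v$ we have $|d(\chi_nv)|\le|dv|+(1\wedge|x-y|)|v(x)|$. So the
interaction integrands are bounded by a stationary function of $(x,y)$ whose
integral over $Q\times\R^d$ has finite mean. Pairs with a point in the boundary
layer $\{0<\chi_n<1\}$ therefore contribute $O(n^{d-1})$, and so do the local
terms there. In the first limit, pairs with exactly one point in $\La_n$
contribute $o(n^d)$, by dominated convergence. In the second limit, pairs in
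different periods contribute at most
$C\,\E\int_{\La_n}\chi_n^2u^2\dist(x,\La_n^c)^{-2s}=o(n^d)$, and \eqref{hn}
allows us to replace $h_n$ by $h$.
\end{proof}

\begin{lem}\label{comp}
Let $(u_j,\om_j)$ be random pairs such that $\om_j$ has law $\Pr$ and
$\sup_j\E\|u_j\|^2_{H^s(\La)}<\infty$ for every cube $\La$. Along a subsequence
they converge in law, in $L^2_{loc}\times\R^{\Z^d}$, to a pair $(u,\om)$. For
every measurable $F$ with values in a Polish space, $(u_j,F(\om_j))$ converges in
law to $(u,F(\om))$. Moreover $e_h(u)\le\liminf e_h(u_j)$, with $e_h$ given by
\eqref{eh}.
\end{lem}

\begin{proof}
Tightness follows from the compact embedding $H^s(\La)\subset L^2(\La)$. The
second claim follows from Lusin's theorem, since the law of $\om_j$ is fixed. The
third follows from the second and Fatou's lemma, because
$W(t)-ht+C_0h^2$ is bounded below.
\end{proof}

From now on $d=1$, and $\sigma$, $\beta$, $p$ are as in Section 5. For large $R$
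put $\xi=R/\log^2R$ and
$$Y_R(v)=\sup_{|x|\le2R}\int_\R\Big(1\wedge\frac{|y|}\xi\Big)
\Big|\int_x^{x+y}v\Big|\,\frac{dy}{|y|^{2+\sigma}} .$$
This is a seminorm, and
\begin{equation}\label{Y1}
Y_R(1)=C\xi^{-\sigma}.
\end{equation}
The next lemma is a comparison principle in which the exterior data need to be
close only on average.

\begin{lem}\label{compar}
There is $C_2$ with the following property. Let $u,u'$ be continuous minimizers
under compact perturbations for the fields $h,h'$, all four functions having at
most logarithmic growth. Put $v=u-u'$ and
$$\Psi(x)=4\int_\R\big(1-e^{-(|y|-|x|)_+/\xi}\big)K(x-y)v(y)\,dy .$$
If $t\ge1/R$ and $t\ge C_2Y_R(v)$, then
$$\int_{-R}^Rv_+\le\RR:=2Re^{R/\xi}\int_\R e^{-|x|/\xi}\,v_+
\big((t+h-h')_++|\Psi|\1_{\{|x|>2R\}}\big)\,dx .$$
\end{lem}

\begin{proof}
Let $I=(-r,r)$. Since $s<\frac12$, we have $v_+\1_I\in H^s(\R)$. Compare $u$ with
$u-v_+\1_I$ and $u'$ with $u'+v_+\1_I$, and add the two inequalities. The terms
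with $W$ cancel. By \eqref{rearr}, the interaction inside $I$ does not increase.
For $x\in I$ and $y\notin I$, the sum of the two squared differences changes by
$2v_+(x)v(y)$. Hence
$$\int_I(h'-h)v_+\le4\int_Iv_+(x)\int_{I^c}K(x-y)v(y)\,dy\,dx .$$
Integrating against $\xi^{-1}e^{-r/\xi}dr$, we obtain
\begin{equation}\label{weighted}
\int e^{-|x|/\xi}(h'-h)v_+\le\int e^{-|x|/\xi}\,\Psi v_+ .
\end{equation}
Write $y=\pm(|x|+z)$ with $z>0$. Then $\Psi(x)/4$ is a sum of two integrals in
$z$ with kernels $(1-e^{-z/\xi})(z+c)^{-1-\sigma}$, where $c\in\{0,2|x|\}$. The
derivatives of these kernels are bounded by
$C(1\wedge z/\xi)z^{-2-\sigma}$. An integration by parts gives
$|\Psi|\le\frac12C_2Y_R(v)\le t/2$ on $[-2R,2R]$, for a suitable $C_2$. Insert
this and $h'-h\ge t-(t+h-h')_+$ in \eqref{weighted}.
\end{proof}

\begin{rem}\label{remR}
Suppose that $t\le1$ and that $v(x)$ and $h(x)-h'(x)$ are bounded in
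$L^{2p}(\Pr)$, uniformly in $x$. Then so is $\Psi(x)$. If in addition
$\|(t+h-h')_+(x)\|_{2p}\le Ce^{-R}$ for $|x|\le2R$, then
$\|\RR\|_p\le CR^2e^{-\log^2R}\le R^{-2}$ for large $R$.
\end{rem}

\begin{lem}\label{maxi}
Suppose that $\|\int_Iv\|_p\le B|I|^{1-\beta}$ for all intervals with
$|I|\le R$. Then $\|Y_R(v)\|_p\le CBR^{-\sigma-\beta}\log^2R$.
\end{lem}

\begin{proof}
An interval of length $|y|\le R$ is, up to a null set, a disjoint union of dyadic
intervals, with at most two of each length $2^j\le|y|$. There are at most
$CR2^{-j}$ dyadic intervals of length $2^j$ in $[-3R,3R]$. Hence
$$\Big\|\sup_{|x|\le2R}\Big|\int_x^{x+y}v\Big|\Big\|_p
\le CB\sum_{2^j\le|y|}(R2^{-j})^{1/p}2^{j(1-\beta)}
\le CB(R/|y|)^{1/p}|y|^{1-\beta}.$$
For $|y|>R$, cutting into pieces of length at most $R$ gives the bound
$CB|y|R^{-\beta}$. We integrate in $y$ and use $\sigma+\beta+1/p<1$. The result
is $CB\xi^{-\sigma-\beta}(R/\xi)^{1/p}\le CBR^{-\sigma-\beta}\log^2R$.
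\end{proof}

\section{Appendix}

Here are the standard facts used above.

\subsection{The linear operator}
Let
$$Au(x)=4\,\mathrm{p.v.}\!\int K(x-y)(u(x)-u(y))\,dy+u(x)/C_0 .$$
This is a positive multiple of $(-\Delta)^s$ plus $1/C_0$. Its fundamental
solution is $\G=\int_0^\infty e^{-t/C_0}p_t\,dt$, where $p_t$ is the heat kernel
of an isotropic $2s$-stable process. Thus $\G>0$, $\int\G=C_0$, and
$\G(x)\le C|x|^{-d-2s}$ for $|x|\ge1$. On the torus, $A^{-1}$ is convolution with
the periodization of $\G$. The symbol of $A$ is at least $1/C_0$. By the spectral
theorem, if $u$ and $F$ are jointly stationary and locally square integrable in
mean, then $Au=F$ implies $u=\G*F$. If $F$ is locally bounded with at most
logarithmic growth, as fields in $\XX$ are almost surely, then $\G*F$ is
continuous.

\subsection{Probabilistic inequalities}
Let $F$ be an integrable, locally Lipschitz function of a standard Gaussian
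vector $\om$, and let $\om'$ be an independent copy of $\om$. The Maurey--Pisier
inequality \cite[Theorem 2.2]{Pi} states that
$\E\,\Phi(F-\E F)\le\E\,\Phi(\frac\pi2\nabla F(\om)\cdot\om')$ for convex $\Phi$.
In particular
\begin{equation}\label{MP}
\E e^{F-\E F}\le\E e^{\frac{\pi^2}8|\nabla F|^2},\qquad
\|F-\E F\|_p\le C_p\sup|\nabla F| .
\end{equation}
The constants do not depend on the number of variables. For independent centred
variables $X_i$ and $p\ge2$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{MZ}
\Big\|\sum_iX_i\Big\|_p\le C_p\Big(\sum_i\|X_i\|_p^2\Big)^{1/2}.
\end{equation}

\end{document}
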